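\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Existence, Uniqueness and Stability of Semi-Waves of KPP-Fisher Equations with Free Boundaries in General Heterogeneous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence, uniqueness and stability of semi-waves of KPP-Fisher equations with a Stefan free boundary. The medium may depend on space and time, need not be recurrent, and may have a growth rate that changes sign. Uniqueness holds among all positive entire solutions whose free boundary comes from $-\infty$. For time independent media we find the exact condition for existence. In a spatially almost periodic medium, either there is no positive entire solution, or every solution converges exponentially to a time shift of the almost periodic semi-wave.
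\end{abstract}

\noindent\textbf{Keywords.} Heterogeneous media; KPP equation; Free boundary; Semi-waves; Stability\smallskip

\noindent\textbf{2020 Mathematics Subject Classification.} 35K57; 35R35; 35B08; 35B15; 35B40.

\section{Introduction}

Traveling waves have been used to describe invasions since the works of Fisher \cite{F} and of Kolmogorov, Petrovsky and Piskunov \cite{KPP}. In media with no periodic structure they are replaced by the transition waves of Berestycki and Hamel \cite{BH}. For ignition nonlinearities in one dimension these are unique and stable \cite{MNRR}, but for KPP-Fisher nonlinearities they may fail to exist \cite{NRRZ}.

Du and Lin \cite{DuLin} proposed a model in which the edge of the population is a Stefan free boundary. Its waves live on a half line and are called semi-waves. They were constructed for time periodic media in \cite{DGP}, for spatially periodic media in \cite{DuLiang}, and for time almost periodic media in \cite{LLS}. For space-time periodic media, Ding, Du and Liang \cite{DDL} obtained the spreading speed, and noted that a semi-wave appeared hard to obtain by the existing methods.

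The works closest to ours are \cite{L} and \cite{LZ}. Liang \cite{L} treated the reaction term $u(a(x)-u)$ with $a$ positive and almost periodic. He constructed an almost periodic semi-wave. He also showed that it is, up to time translation, the only entire solution that lies below the positive steady state and is uniformly positive at a fixed distance behind its free boundary. Liang and Zhou \cite{LZ} extended this uniqueness to all bounded transition semi-waves. For the initial value problem, convergence to a single shift of the semi-wave is known in homogeneous media \cite{DMZ}. Du and Ma \cite{DM} recently proved it in time periodic media, for monostable terms that need not be of KPP type; see also \cite{DMW}. We know of no such result in spatially periodic or almost periodic media.

Our purpose is to remove the structural assumptions on the medium and the a priori assumptions on the entire solution, and to prove global stability. We consider
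\begin{equation}\label{eq}
\begin{cases}
u_t=u_{xx}+u\,r(x,t,u),\quad -\infty<x<h(t),\\
u(h(t),t)=0,\quad h'(t)=-\mu u_x(h(t),t),
\end{cases}
\end{equation}
where $\mu>0$. We always assume that $r$ is measurable in $(x,t)$ and that, for some $A,\kappa>0$, the function $a:=r(\cdot,\cdot,0)$ satisfies $|a|\le A$ and
\[
\kappa(v-u)\le r(x,t,u)-r(x,t,v)\le\kappa^{-1}(v-u)\qquad\text{for }0\le u\le v .
\]
The equation of \cite{L} has $r=a(x)-u$.

A \emph{solution} on $(s,\infty)$ is a pair $(u,h)$ satisfying \eqref{eq} for $t>s$, where $h\in C^1$, $u$ is positive and locally $W^{2,1}_q$ for all $q<\infty$ in $\{x<h(t)\}$, and $u,u_x$ are continuous up to $x=h(t)$. No growth condition is imposed as $x\to-\infty$. We extend $u$ by zero for $x>h(t)$. A solution is \emph{entire} if $s=-\infty$.

\begin{definition}
A \emph{semi-wave} is an entire solution with $h(-\infty)=-\infty$. An entire solution has \emph{bounded width} if there are $\eta,\delta>0$ such that $u(x,t)\ge\eta$ whenever $x\le h(t)-\delta$.
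\end{definition}

An entire solution of bounded width has $\inf h'>0$, by (P2) below. So the entire solutions classified in \cite{L,LZ} are semi-waves in this sense.

\begin{definition}\label{fav}
Fix $\ell,T>0$. Put $I_z=(z-\ell,z)$ and $S_z(x)=\sin(\pi(z-x)/\ell)$ on $I_z$. We call $z$ \emph{favourable} if, for every $s\in\RR$, the solution of
\[
\phi_t=\phi_{xx}+a\phi\ \text{ in }I_z,\qquad \phi=0\ \text{ on }\partial I_z,\qquad \phi(\cdot,s)=S_z
\]
satisfies $\phi(\cdot,s+T)\ge2S_z$. The set of favourable points is $Z=Z(\ell,T)$. We write $N(y,x)$ for the largest number of points of $Z\cap[y,x]$ with mutual distances at least $1$.
\end{definition}

We use two hypotheses, each for some choice of $\ell$ and $T$:
\[
\text{(F1)}\quad Z\text{ is unbounded below};\qquad\qquad\text{(F2)}\quad Z=\RR .
\]
Condition (F2) holds if $\inf a>0$, and also if $a=a(t)$ is almost periodic with positive mean. Condition (F1) allows arbitrarily long regions where $a<0$. Under (F2) the state behind the wave is given by the following fact, which is familiar in periodic and almost periodic media.

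\begin{proposition}\label{steady}
Under {\rm(F2)}, the equation $p_t=p_{xx}+p\,r(x,t,p)$ on $\RR^2$ has exactly one bounded solution $p$ with $\inf p>0$.
\end{proposition}

Our first theorem concerns general media.

\begin{theorem}\label{main}
Assume {\rm(F1)}.
\begin{enumerate}
\item For every $(x_0,t_0)\in\RR^2$ there is exactly one semi-wave $(U,H)$ with $H(t_0)=x_0$. Two distinct semi-waves are strictly ordered: after relabelling, $H_1(t)<H_2(t)$ and $U_1(x,t)<U_2(x,t)$ for all $t$ and $x\le H_1(t)$. We write
\[
V(x;x_0,t_0)=U(x,t_0),\qquad c(x_0,t_0)=H'(t_0).
\]
\item There are $C,N_0>0$ and $\theta\in(0,1)$, depending only on $A,\kappa,\mu,\ell,T$, with the following property. Let $(u,h)$ be any solution on $(0,\infty)$ and let $y=h(3)$. Then $h(+\infty)=+\infty$, and
\[
\left|\frac{u(x,t)}{V(x;h(t),t)}-1\right|+\left|\frac{h'(t)}{c(h(t),t)}-1\right|\le C\theta^{N(y,x)}
\]
whenever $y\le x<h(t)$ and $N(y,x)\ge N_0$.
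\item Assume {\rm(F2)}. There are $\sigma,\gamma,C>0$, depending on the same quantities, such that every semi-wave satisfies
\[
\sigma\le H'\le C,\qquad 0<p(x,t)-U(x,t)\le Ce^{-\gamma(H(t)-x)}\quad\text{for }x\le H(t).
\]
For every solution on $(0,\infty)$ and every $y_0\in\RR$, as $t\to\infty$,
\begin{equation}\label{conv}
|h'(t)-c(h(t),t)|+\sup_{x\ge y_0}|u(x,t)-V(x;h(t),t)|=O(e^{-\gamma t}).
\end{equation}
One may take $y_0=-\infty$ if $\liminf_{x\to-\infty}u(x,t_1)>0$ for some $t_1>0$.
\end{enumerate}
\end{theorem}

When $r$ does not depend on $t$, the hypotheses are spectral conditions. For an open interval $I$ put
\[
\BB(\phi)=\int(a\phi^2-\phi'^2),\qquad \lambda(I)=\sup\{\BB(\phi):\phi\in H^1_0(I),\ \|\phi\|_2=1\},
\]
and let $\lambda_y=\lambda((-\infty,y))$.

\begin{theorem}\label{space}
Let $r=r(x,u)$.
\begin{enumerate}
\item A semi-wave exists if and only if $\lambda_y>0$ for every $y\in\RR$.
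\item {\rm(F1)} holds if and only if $\inf_y\lambda_y>0$. In this case the semi-wave $(U,H)$ is unique up to time translation and is increasing in $t$. There are also entire solutions with $h(-\infty)>-\infty$, so the requirement $h(-\infty)=-\infty$ cannot be dropped.
\item The following are equivalent: {\rm(F2)}; $\inf_z\lambda((z-\ell,z))>0$ for some $\ell$; there is an entire solution of bounded width. In this case, for every solution on $(0,\infty)$ there is $t_*\in\RR$ such that, with $y_0$ as in \eqref{conv},
\[
|h(t)-H(t+t_*)|+|h'(t)-H'(t+t_*)|+\sup_{x\ge y_0}|u(x,t)-U(x,t+t_*)|=O(e^{-\gamma t}).
\]
\item Let $r$ be almost periodic in $x$, uniformly for $u$ in bounded sets. If $\lambda(\RR)\le0$, there is no entire solution. If $\lambda(\RR)>0$, then {\rm(F2)} holds, the map $\tau\mapsto U(\tau+\cdot,H^{-1}(\tau))$ is almost periodic with values in $L^\infty((-\infty,0])$, and the speed $c(\tau)=H'(H^{-1}(\tau))$ is almost periodic.
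\end{enumerate}
\end{theorem}

These results contain the main theorem of \cite{L} and the almost periodic cases of \cite{LZ}. They also give semi-waves in space-time periodic media (Corollary \ref{speed}) and in stationary ergodic media (Remark \ref{rem}). Two questions are left open. We do not prove uniqueness in the borderline case where all $\lambda_y$ are positive but $\inf_y\lambda_y=0$; this case cannot occur in almost periodic or stationary ergodic media. And when $r$ depends on both $x$ and $t$, we prove convergence to the family of semi-waves, not to one member of it.

The proof rests on two facts. First, while the free boundary crosses a unit interval it leaves a population of definite size on an adjacent favourable interval, however slowly it moves. Second, apart from the nodal interval at the front, the positive part of the difference of two solutions obeys a maximum principle that does not involve the Stefan condition. Each favourable interval then shrinks this part by a fixed factor. The second fact is a variant of the zero number argument \cite{An}, which is used for free boundaries in \cite{DLZ,L} and for general media in \cite{Na}. Measuring the distance between two solutions by their ratio is an idea taken from \cite{LLS,L}.

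\section{Proof of the main results}

Below, $C$ and $k$ are positive constants that depend only on $A,\kappa,\mu,\ell,T$ and may change from line to line. Constants in $O(\cdot)$ may depend on the solution. We write $r(u)$ for $r(x,t,u)$. Where two solutions are both positive, $w=u_1-u_2$ satisfies
\begin{equation}\label{diff}
w_t-w_{xx}=(r(u_2)-bu_1)w,\qquad \kappa\le b(x,t)\le\kappa^{-1}.
\end{equation}
In the moving frame, $v(d,t)=u(h(t)-d,t)$ satisfies
\begin{equation}\label{frame}
v_t=v_{dd}-h'v_d+r(v)v\ \ (d>0),\qquad v(0,t)=0,\qquad h'=\mu v_d(0,t).
\end{equation}
We use the $L^q$ estimates, maximum principles, Harnack inequality and Hopf lemma for strong solutions of parabolic equations with bounded coefficients \cite{Lie}. At the free boundary they are applied in the variables $(d,t)$. In particular $h'>0$.

\begin{lemma}\label{apriori}
There is $M=M(A,\kappa,\mu)\ge1$ such that every solution on $(s-3,\infty)$ satisfies
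\begin{equation}\label{reg}
h'\le M\ \text{ on }[s,\infty),\qquad \|v\|_{C^{3/2,3/4}([0,\infty)\times[s,\infty))}\le M .
\end{equation}
\end{lemma}

\begin{proof}
We have $u_t\le u_{xx}+Au-\kappa u^2$. The Keller--Osserman type function
\[
Y=\kappa^{-1}\big(A+(t-s')^{-1}+6(x-x')^{-2}\big)
\]
satisfies the reverse inequality for $t>s'$, $x>x'$. Hence $u\le Y$ if $s'>s-3$ and $x'<h(s')$. Letting $x'\to-\infty$ and $s'\downarrow s-3$ gives $u\le M_0:=(A+1)/\kappa$ for $t\ge s-2$.

Let $t_0\ge s-2$. Since $h'\ge0$ and $r\le A$, the function
\[
\frac{M_0\,e^{A(t-t_0)}}{\operatorname{erf}(1/2)}\operatorname{erf}\Big(\frac{d}{2\sqrt{t-t_0}}\Big)
\]
is an upper barrier for $v$ on $(0,1)\times(t_0,t_0+1]$. This bounds $h'(t_0+1)$. So \eqref{frame} has bounded coefficients for $t\ge s-1$, and local $L^q$ estimates give \eqref{reg}.
\end{proof}

We call a solution \emph{regular from time $s$} if \eqref{reg} holds. Entire solutions are regular from every time. We use the following consequence without further comment. Suppose that $(u_n,h_n)$ are regular from times $s_n\to-\infty$, that $h_n(0)$ is bounded, and that their rates converge locally uniformly to $r$. Then a subsequence converges locally uniformly, with $h_n\to h$ in $C^1_{loc}$, to a pair that satisfies \eqref{eq} for all $t$ with $u\ge0$. If $u(\cdot,t)\not\equiv0$ for all large $t$, the limit is an entire solution, by the maximum principle.

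The next lemma constructs solutions whose free boundary passes through a given point. Fixed point arguments for the speed also appear in \cite{DGP,DuLiang}. Let $\psi(d)=A\kappa^{-1}(1-e^{-\sqrt A\,d})$.

\begin{lemma}\label{fixed}
Let $s\le t_0$, $x_0\in\RR$ and $0<\delta\le1$. There is a solution on $(s,\infty)$ with $h(t_0)=x_0$ and $u(x,s)=\delta\psi(h(s)-x)$. After enlarging $M$, it is regular from time $s$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of Lipschitz functions $h$ on $[s,\infty)$ with $h(t_0)=x_0$ and $0\le h'\le\mu\psi'(0)$. It is convex, and compact for locally uniform convergence. For $h\in\mathcal K$ consider the first two equations of \eqref{frame} with $v(\cdot,s)=\delta\psi$. Since $\psi'\ge0$ and $\psi''+\psi(A-\kappa\psi)\le0$, the function $\psi$ is an upper solution. So there is a unique bounded solution, with $0\le v\le\psi$, and the $L^q$ estimates bound its $C^{3/2,3/4}$ norm independently of $h$. Then
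\[
\Gamma h(t)=x_0+\mu\int_{t_0}^tv_d(0,t')\,dt'
\]
defines a map $\Gamma:\mathcal K\to\mathcal K$.

If $h_j\to h$, the corresponding $v_j$ and $\partial_dv_j$ converge locally uniformly along a subsequence. In the variables $(x,t)$ the limit solves the Dirichlet problem in $\{x<h(t)\}$, so it is the solution attached to $h$. Hence $\Gamma$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

Put $K=A+2M/\kappa$, so that $|r(u)|+\kappa u\le K$ for $0\le u\le M$. We record two standard linear facts.

\smallskip\noindent
(P1) Let $J$ be an interval with $\ell\le|J|\le2\ell+1$, and let $S_J$ be its first Dirichlet eigenfunction, with maximum $1$. The Dirichlet heat kernel of $J$ at time $1$ lies between $kS_J(x)S_J(x')$ and $CS_J(x)S_J(x')$.

\smallskip\noindent
(P2) Let $0\le h'\le M$ and $z\le h(t_0)\le z+R$. Let $g\ge0$ satisfy $g_t\ge g_{xx}-Kg$ for $z-\ell-M<x<h(t)$, $t_0<t\le t_0+1$. If $g(\cdot,t_0)\ge\eta$ on the middle half of $I_z$, then
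\[
g(x,t_0+1)\ge k_R\,\eta\min\{1,h(t_0+1)-x\}\qquad\text{for }z-\ell/2\le x\le h(t_0+1),
\]
where $k_R>0$ depends also on $R$. This is the Harnack inequality combined with the Hopf barrier, in the strip $0<d<h(t_0)-z+\ell+M$ of the moving frame.

\smallskip
For $g=u$, (P2) also gives $h'(t_0+1)\ge\mu k_R\eta$.

\begin{lemma}\label{cross}
There are $k_1,\nu,\e>0$, depending only on $A,\kappa,\mu,\ell,T$, such that the following hold for every $z\in Z$ and every solution.
\begin{enumerate}
\item If $h(s)\ge z$ and $u(\cdot,s)\ge\eta S_z$ on $I_z$, then $u(\cdot,t)\ge k_1\min\{\eta e^{\nu(t-s)},1\}S_z$ on $I_z$ for all $t\ge s$.
\item If the solution is regular from time $t_1$, $h(t_1)=z$ and $h(t_2)=z+1$, then $u(\cdot,t)\ge\e S_z$ on $I_z$ for all $t\ge t_2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi$ be as in Definition \ref{fav}. For $s\le t\le s+T$ we have $kS_z\le\phi\le e^{AT}$. Put $\alpha=T^{-1}\log\frac43$ and $\eta_0=\kappa\alpha e^{-AT}$. If $\eta\le\eta_0$, then $\eta e^{-\alpha(t-s)}\phi$ is a lower solution on $I_z\times[s,s+T]$, because $r(u)\ge a-u/\kappa$. So $u\ge k\eta S_z$ on this time interval and $u(\cdot,s+T)\ge\frac32\eta S_z$. Iteration gives (1), with $\nu=T^{-1}\log\frac32$.

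(2) Since $\int_{t_1}^{t_2}h'=1$, there is $t\in[t_1,t_2]$ with
\[
\beta:=h'(t)\ge\tfrac\nu7\,e^{-\nu(t_2-t)/7}.
\]
By \eqref{reg}, $v(d,t)\ge\beta d/(2\mu)$ for $0\le d\le k\beta^2$, and we may take $k\beta^2\le\ell/2$. With $J=(z-\ell,h(t))$ this gives $\int_Ju(\cdot,t)S_J\ge k\beta^7$. The interval $J$ stays inside the domain of $u$ after time $t$. By (P1), $u(\cdot,t+1)\ge k\beta^7S_J\ge k\beta^7S_z$ on $I_z$. Now apply (1) from time $t+1$, and use $\beta^7e^{\nu(t_2-t)}\ge(\nu/7)^7$.
\end{proof}

\begin{lemma}\label{exist}
Suppose that there are $z_j\to-\infty$ with $z_j\in Z(\ell_j,T_j)$, where $\ell_j,T_j$ may depend on $j$. Then every solution has $h(+\infty)=+\infty$, and for each $(x_0,t_0)$ there is a semi-wave with $H(t_0)=x_0$.
\end{lemma}

\begin{proof}
Given a solution and a time $s$, choose $z=z_j<h(s)$. By Lemma \ref{cross}(1), $u(\cdot,t)\ge\eta S_z$ on $I_z$ for some $\eta>0$ and all $t\ge s$. If $h$ were bounded above, (P2) would bound $h'$ away from zero for large $t$, which is absurd.

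Let $(u_n,h_n)$ be given by Lemma \ref{fixed} with $s=-n$ and $\delta=1$, and let $(U,H)$ be a subsequential limit. Then $H(t_0)=x_0$. Fix $z=z_j$. There is $\e_j>0$, independent of $n$, such that
\begin{equation}\label{seed}
u_n(\cdot,t+1)\ge\e_jS_z\ \text{ on }I_z\qquad\text{whenever }t\ge-n\text{ and }h_n(t)>z+1 .
\end{equation}
If $h_n(-n)\le z$, this is Lemma \ref{cross}(2). Otherwise $u_n(x,-n)\ge\psi(z-x)$, which dominates a fixed multiple of $S_z$, and Lemma \ref{cross}(1) applies.

Property \eqref{seed} passes to $(U,H)$, which is therefore an entire solution. If $H(-\infty)$ were finite, we could choose $z_j<H(-\infty)-1$. Then \eqref{seed} and (P2) would bound $H'$ away from zero on $(-\infty,0]$, a contradiction.
\end{proof}

We now compare two solutions $(u_1,h_1)$ and $(u_2,h_2)$ that \emph{pass through} a point $y$. By this we mean that $h_i(\tau_i)=y$ and $(u_i,h_i)$ is regular from time $\tau_i$, for $i=1,2$. We work only in $\{x\ge y\}$, and there we put $u_i=0$ and $h_i=y$ for $t\le\tau_i$. Let $w=u_1-u_2$ and
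\begin{gather*}
O=\{(x,t):\ h_2(t)<h_1(t),\ \ y\le x<h_1(t),\ \ w(\cdot,t)>0\text{ on }[x,h_1(t))\},\\
\Sigma=\{(x,t):y\le x\le h_2(t)\}\setminus O,\qquad
\LL=\partial_t-\partial_{xx}-r(u_2)+\kappa u_2 .
\end{gather*}
Since $w=u_1>0$ for $h_2(t)\le x<h_1(t)$, the set $O$ is open in $\{x\ge y\}$. So $\Sigma$ is closed. Note that $\LL u_2=\kappa u_2^2$. By \eqref{diff}, $\LL w\le0$ wherever $u_1>u_2>0$.

\begin{lemma}\label{shield}
\begin{enumerate}
\item $w\le2M\min\{1,h_2(t)-x\}$ on $\Sigma$.
\item Let $Q=\{x\ge y',\ t\ge s'\}$, where $y\le y'<h_2(s')$. Let $\Psi\ge0$ be continuous on $Q\cap\{x\le h_2(t)\}$, and locally $W^{2,1}_q$ with $\LL\Psi\ge0$ in the interior. If $w\le\Psi$ on $\Sigma\cap\partial Q$, then $w\le\Psi$ on $\Sigma\cap Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(x,t)\in\Sigma$, then $w(x',t)\le0$ for some $x'\in[x,h_2(t)]$. Now use $w\le M$ and $|w_x|\le2M$.

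(2) We first prove the following claim.

\emph{If $(x_0,t_1)\in O$, and if $x_0<h_2(t)$ and $w(x_0,t)>0$ for $t_1\le t\le t_0$, then $(x_0,t_0)\in O$.}

Let $t^*$ be the first time in $(t_1,t_0]$ at which $h_1=h_2$, or $t^*=t_0$ if there is none. In $\{x_0<x<h_2(t),\ t_1<t\le t^*\}$ the function $w$ solves \eqref{diff}. It is nonnegative on the parabolic boundary and positive at $x=x_0$, so it is positive inside. If $h_1(t^*)=h_2(t^*)$, the Hopf lemma gives $(h_1-h_2)'(t^*)=-\mu w_x(h_2(t^*),t^*)>0$. This is impossible, because $h_1>h_2$ just before $t^*$. So $t^*=t_0$ and $h_1(t_0)>h_2(t_0)$, which proves the claim.

Adding $\delta e^{(A+1)t}$ to $\Psi$, and letting $\delta\to0$ at the end, we may assume that $\Psi>0$ and that $w<\Psi$ on $\Sigma\cap\partial Q$. Suppose that $w\ge\Psi$ at some $(x_0,t_0)\in\Sigma\cap Q$. As $\Sigma$ is closed, we may take $t_0$ minimal. Then $x_0>y'$, $t_0>s'$ and $w(x_0,t_0)>0$. Hence $x_0<h_1(t_0)$, and $x_0<h_2(t_0)$ by (1).

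Choose a small rectangle $D=[x_0-\rho,x_0+\rho]\times[t_0-\rho,t_0]\subset Q$ on which $u_1>u_2>0$. If some $(x,t)\in D$ were in $O$, then $(x_0,t)$ would be in $O$, and by the claim so would $(x_0,t_0)$. Therefore $D\subset\Sigma$. By minimality, $\Psi-w>0$ in $D\cap\{t<t_0\}$. Since $\LL(\Psi-w)\ge0$ in $D$ and $(\Psi-w)(x_0,t_0)\le0$, this contradicts the strong maximum principle.
\end{proof}

The following estimate is the main step.

\begin{proposition}\label{key}
There are $C,N_0>0$ and $\theta\in(0,1)$, depending only on $A,\kappa,\mu,\ell,T$, with the following property. Let two solutions pass through $y$. If $h_1(t)\le h_2(t)$, $y\le x\le h_2(t)$ and $N(y,x)\ge N_0$, then
\[
u_1(x,t)\le\big(1+C\theta^{N(y,x)}\big)u_2(x,t).
\]
\end{proposition}

\begin{proof}
Let $L=\ell+3M+1$. For $z\in Z$ with $y+L\le z<\sup h_2-1$, put $s_z=h_2^{-1}(z+1)+1$ and
\[
P_z=\{x\ge z-\ell-M,\ t\ge s_z\},\qquad Q_z=\{x\ge z-\ell/2,\ t\ge s_z+2\}.
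\]
Let $\zeta$ solve $\LL\zeta=\kappa u_2^2$ in $P_z\cap\{x<h_2(t)\}$, with zero data on the parabolic boundary. Then $0\le\zeta\le u_2$, $\LL(u_2-\zeta)=0$ and $\zeta_t\ge\zeta_{xx}-K\zeta+\kappa u_2^2$.

By Lemma \ref{cross}(2), $u_2\ge\e S_z$ on $I_z$ for $t\ge s_z$. Since $-(S_z^2)''\le2\pi^2\ell^{-2}S_z^2$, comparison on $I_z$ gives $\zeta\ge k(1-e^{-(t-s_z)})S_z^2$. We combine this with (P2), applied to $g=\zeta$ with $t_0=s_z+1$ and $R=2M+1$, and obtain
\begin{equation}\label{zeta}
u_2\ge\zeta\ge k\min\{1,h_2(t)-x\}\qquad\text{on }\partial Q_z\cap\{x\le h_2(t)\}.
\end{equation}
As $u_2\le M\min\{1,h_2(t)-x\}$, there is $\theta_0\in(0,1)$ such that $u_2-\zeta\le\theta_0u_2$ on the same set. Define
\[
\omega(z)=\inf\{\omega\ge0:\ w\le\omega u_2\text{ on }\Sigma\cap Q_z\}.
\]
By Lemma \ref{shield}(1) and \eqref{zeta}, $w\le Cu_2$ on $\Sigma\cap\partial Q_z$. Lemma \ref{shield}(2) with $\Psi=Cu_2$ gives $\omega(z)\le C$.

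Let $z'\le z-L$ be another such point. Since $h_2'\le M$, we have $P_z\subset Q_{z'}$. So $w\le\omega(z')u_2=\omega(z')(u_2-\zeta)$ on $\Sigma\cap\partial P_z$, and by Lemma \ref{shield}(2) the bound $w\le\omega(z')(u_2-\zeta)$ holds on $\Sigma\cap P_z$. In particular $w\le\theta_0\omega(z')u_2$ on $\Sigma\cap\partial Q_z$. Applying Lemma \ref{shield}(2) once more, we get
\[
\omega(z)\le\theta_0\,\omega(z').
\]

Now let $(x,t)$ be as in the statement. Then $(x,t)\in\Sigma$, because $h_1(t)\le h_2(t)$. If $z\le x-L$, then $(x,t)\in Q_z$, because $h_2(s_z+2)\le z+1+3M\le x\le h_2(t)$. If $N_0$ is large, the set $Z\cap[y+L,x-L]$ contains $n\ge kN(y,x)$ points with mutual distances at least $L$. Therefore $w(x,t)\le C\theta_0^{\,n-1}u_2(x,t)$.
\end{proof}

Far behind the free boundary we use a simpler estimate.

\begin{lemma}\label{inner}
Let $u_1,u_2$ solve $u_t=u_{xx}+u\,r_i(x,t,u)$, $i=1,2$, in $[x_0-R,x_0+R]\times[t_0-R,t_0]$, where $r_1,r_2$ satisfy our standing assumptions. Suppose that $0<\eta\le u_i\le B$, $|\partial_xu_2|\le B$, and $|r_1-r_2|\le\delta$ for $u\le B$. Then
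\[
|u_1-u_2|(x_0,t_0)\le C'(\delta+e^{-\gamma R}),
\]
where $C',\gamma>0$ depend only on $\kappa,\eta,B$.
\end{lemma}

\begin{proof}
Let $\LL_0=\partial_t-\partial_{xx}-r_2(u_2)+bu_1$, with $b$ as in \eqref{diff} for the rate $r_2$. Then $|\LL_0(u_1-u_2)|\le B\delta$ and $\LL_0u_2\ge\kappa\eta^2$. Put
\[
E=e^{-\gamma(t-t_0+R)}+e^{-\gamma(x-x_0+R)}+e^{-\gamma(x_0+R-x)} .
\]
For small $\gamma$ we have $\LL_0(u_2E)\ge(\kappa\eta^2-4B\gamma)E\ge0$. Also $E\ge1$ on the parabolic boundary. So a large multiple of $u_2(E+\delta)$ dominates $\pm(u_1-u_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{steady}]
(1) Existence is Lemma \ref{exist}. Any two semi-waves pass through every $y$, and $N(y,x)\to\infty$ as $y\to-\infty$. So Proposition \ref{key} gives
\begin{equation}\label{order}
H_1(t)\le H_2(t)\quad\Longrightarrow\quad U_1(\cdot,t)\le U_2(\cdot,t),
\end{equation}
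and the same with the indices exchanged. Put
\[
m_i(t)=\int_\RR U_i(x,t)e^x\,dx+\mu^{-1}e^{H_i(t)} .
\]
Integration by parts and the Stefan condition give $m_i'=\int(1+r(U_i))U_ie^x\,dx$. By \eqref{order},
\[
|m_1'-m_2'|\le C\int|U_1-U_2|e^x\,dx\le C|m_1-m_2| .
\]
Also by \eqref{order}, $m_1(t)=m_2(t)$ if and only if $H_1(t)=H_2(t)$. By Gronwall's inequality, the two free boundaries either coincide or never meet. In the first case $U_1\equiv U_2$. In the second, \eqref{order} and the strong maximum principle give the strict ordering.

(2) We have $h(+\infty)=+\infty$ by Lemma \ref{exist}. The solution $(u,h)$ and the semi-wave with $H(t)=h(t)$ both pass through $y=h(3)$. Proposition \ref{key}, applied in both orders, bounds $|u/V-1|$ on $[x,h(t))$ by $C\theta^{N(y,x)}$. The limit of $u/V$ at $h(t)$ is $h'(t)/c(h(t),t)$.

(3) Assume (F2). Let a solution pass through $y$, and let $h(t-2)\ge y+1$. Put $z=h(t-2)-1$. Lemma \ref{cross}(2) gives $u\ge\e S_{z'}$ on $I_{z'}$ at the times $t-1$ and $t$, for every $z'\in[y,z]$. Using (P2) with $t_0=t-1$ near the free boundary, we get
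\begin{equation}\label{lower}
h'(t)\ge\sigma,\qquad u(x,t)\ge k\min\{1,h(t)-x\}\quad\text{for }y-\ell/2\le x\le h(t).
\end{equation}
For a semi-wave this holds for all $t$ and all $x\le H(t)$.

Consider the semi-waves with $H(0)=n$. They increase with $n$, and $H(t)\ge n-M|t|$. So they converge to a solution $p$ on $\RR^2$ with $k\le p\le M$ and $|p_x|\le M$. By Lemma \ref{inner} with $\delta=0$ and $R\to\infty$, it is the only bounded solution with positive infimum. This proves Proposition \ref{steady}. By the ordering, $U<p$ for every semi-wave. Lemma \ref{inner} with $R=(H(t)-x-1)/(M+1)$ gives $p-U\le Ce^{-\gamma(H(t)-x)}$ for $x<H(t)-1$, and the bound is trivial for the other $x$.

Now let $(u,h)$ be a solution on $(0,\infty)$ and $y=h(3)$. By \eqref{lower}, $h(t)\ge\sigma t-O(1)$. Since $N(y,x)\ge x-y$, part (2) gives \eqref{conv} for $h'$, and for $u$ on $x\ge\sigma t/2$.

To treat the other $x$, suppose that $u(\cdot,t)\ge k_1S_z$ on $I_z$, where $z\le y$ and $t\ge3$. By (P1) on $(z-2\ell,z)$, we have $u(\cdot,t+1)\ge kS_{z-\ell/2}$ on $I_{z-\ell/2}$. By Lemma \ref{cross}(1), $u\ge k_1S_{z-\ell/2}$ there from time $t+C$ on. We start from $z=y$ at a large time and iterate. Together with \eqref{lower}, this gives $k_2>0$, independent of the solution, such that
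\begin{equation}\label{cone}
u(x,t)\ge k\qquad\text{for }-k_2t\le x\le h(t)-1\text{ and all large }t .
\end{equation}
For $y_0\le x\le\sigma t/2$ we can now apply Lemma \ref{inner} to $u$ and $p$, with $R$ a small fixed multiple of $t$. It gives $u-p=O(e^{-\gamma t})$, after decreasing $\gamma$. In this range $p-V(\cdot;h(t),t)=O(e^{-\gamma t})$ as well. This proves \eqref{conv}.

If $\liminf_{x\to-\infty}u(x,t_1)>0$, then Lemma \ref{cross}(1) applies with the same $\eta$ to all sufficiently negative $z$. So \eqref{cone} extends to all $x\le h(t)-1$, and we may take $y_0=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
We first relate $Z$ to $\lambda$. If $z\in Z$, then $e^{T\lambda(I_z)}\ge2$, since $e^{T\lambda(I_z)}$ is the $L^2$ norm of the linear evolution over time $T$. Conversely, by (P1) the principal eigenfunction of $\partial_{xx}+a$ on $I_z$, suitably normalized, lies between $S_z$ and $C(A,\ell)S_z$. So $\lambda(I_z)\ge\lambda_0>0$ implies $z\in Z(\ell,T)$ for some $T=T(A,\ell,\lambda_0)$.

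We also need an energy inequality. Let $(u,h)$ be an entire solution, let $\chi$ be Lipschitz with compact support, and put $E(t)=\int\chi^2u^2\,dx$. Since $r(u)\le a-\kappa u$, integration by parts gives
\begin{equation}\label{energy}
\tfrac12E'\le\BB(\chi u)+\int\chi'^2u^2-\kappa\int\chi^2u^3 .
\end{equation}

(1) If every $\lambda_y$ is positive, every left half line contains a bounded interval $I$ with $\lambda(I)>0$. Then Lemma \ref{exist} gives a semi-wave.

Conversely, suppose that $\lambda_y\le0$ and that a semi-wave exists. Choose $t_0$ with $h(t_0)\le y$, so that $\BB(\chi u)\le0$ for $t\le t_0$. Take $\chi=(1-x^2/R^2)_+^3$. By Young's inequality, $\chi'^2u^2\le\frac\kappa2\chi^2u^3+C\chi'^6\chi^{-4}$, and $\int_{-R}^R\chi'^6\chi^{-4}\le CR^{-5}$. By H\"older's inequality, $\int\chi^2u^3\ge(2R)^{-1/2}E^{3/2}$. Hence
\[
E'\le-kR^{-1/2}E^{3/2}+CR^{-5}\qquad\text{for }t\le t_0 .
\]
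If the right side were negative at some time, $E$ would be unbounded as $t\to-\infty$, contrary to $u\le M$. So $E(t_0)\le CR^{-3}$. Letting $R\to\infty$ gives $u(\cdot,t_0)\equiv0$, a contradiction. The same argument excludes all entire solutions when $\lambda(\RR)\le0$.

(2) Clearly (F1) implies $\inf_y\lambda_y>0$. For the converse, extend $S_z$ by zero and use the localization identities
\[
\int_\RR\BB(S_z\phi)\,dz=\frac\ell2\Big(\BB(\phi)-\frac{\pi^2}{\ell^2}\|\phi\|_2^2\Big),\qquad \int_\RR\|S_z\phi\|_2^2\,dz=\frac\ell2\|\phi\|_2^2 .
\]
They give $\sup_{z<y+\ell}\lambda(I_z)\ge\lambda_y-\pi^2/\ell^2$. So (F1) holds for large $\ell$ and $T$.

The time translates of one semi-wave are semi-waves, and their free boundaries pass through every point $(x_0,t_0)$. By Theorem \ref{main}(1) there are no others, and $U$ increases in $t$.

Next fix $z\in Z$, and apply Lemma \ref{fixed} with $s=t_0=0$, $x_0=z$ and small $\delta$. The function $\delta e^{At}\psi$ is an upper barrier for $v$, so $h'\le C\delta e^{At}$. Hence the time $t_\delta$ at which $h=z+1$ tends to infinity as $\delta\to0$. Shift time by $t_\delta$ and pass to a subsequential limit. By Lemma \ref{cross}(2) the limit is an entire solution, and it has $h\ge z$.

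(3) The first two conditions are equivalent by the first paragraph of the proof. By \eqref{lower} they give a semi-wave of bounded width.

Conversely, let an entire solution satisfy $u\ge\eta$ for $x\le h(t)-\delta$. By (P2), $\inf h'>0$. So for any $z$ and $\ell$ we have $\eta\le u\le M$ on $I_z$ for all large $t$. With $\chi=S_z$, \eqref{energy} then gives
\[
\tfrac12(\log E)'\le\lambda(I_z)+\frac{\pi^2M^2}{\eta^2\ell^2}-\kappa\eta .
\]
As $\log E$ is bounded for large $t$, the right side is nonnegative. Thus $\lambda(I_z)\ge\kappa\eta/2$ for all $z$, if $\ell$ is large.

To prove convergence, put $\varsigma(t)=H^{-1}(h(t))$. Then $V(\cdot;h(t),t)=U(\cdot,\varsigma(t))$ and $c(h(t),t)=H'(\varsigma(t))\ge\sigma$. By \eqref{conv},
\[
\varsigma'(t)=h'(t)/H'(\varsigma(t))=1+O(e^{-\gamma t}),
\]
so $\varsigma(t)=t+t_*+O(e^{-\gamma t})$ for some $t_*$. By \eqref{reg}, the functions $H$, $H'$ and $U$ are uniformly H\"older continuous in $t$. The assertion now follows from \eqref{conv}, after decreasing $\gamma$.

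(4) The case $\lambda(\RR)\le0$ was settled in (1). Otherwise choose a bounded interval $I$ with $\lambda(I)=2\lambda_0>0$. The numbers $\tau$ with $\|a(\cdot+\tau)-a\|_\infty\le\lambda_0$ are relatively dense. So $\inf_z\lambda(I_z)\ge\lambda_0$ for some $\ell$.

Let $\mathcal H$ be the hull of $r$, that is, the closure of its translates under uniform convergence on each set $\RR\times[0,B]$. It is compact, and the last inequality holds for all $g\in\mathcal H$. So all $g\in\mathcal H$ satisfy (F2) with the same constants. Let $p_g$ be the corresponding solution from Proposition \ref{steady}, which is stationary by uniqueness. Let $v_g=V(\cdot;0,0)$ and $c_g=c(0,0)$ be the profile and speed for the rate $g$.

Suppose that $g_n\to g$ in $\mathcal H$. By \eqref{lower}, every subsequential limit of the semi-waves with $H(0)=0$ is a semi-wave for $g$. By uniqueness, $c_{g_n}\to c_g$ and $v_{g_n}\to v_g$ locally uniformly. By Lemma \ref{inner}, $p_{g_n}\to p_g$ uniformly on $\RR$. Moreover $|v_g(\xi)-p_g(\xi)|\le Ce^{\gamma\xi}$ for $\xi\le0$, uniformly in $g$. Hence $v_{g_n}\to v_g$ uniformly on $(-\infty,0]$.

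Thus $g\mapsto(v_g,c_g)$ is continuous on $\mathcal H$; in the language of \cite{L}, it is a one-cover of the hull. Its value at $g=r(\cdot+\tau,\cdot)$ is $\big(U(\tau+\cdot,H^{-1}(\tau)),c(\tau)\big)$, which is therefore almost periodic in $\tau$.
\end{proof}

\begin{remark}\label{rem}\rm
(a) Let $r=r(x,u)$ be a stationary ergodic random field, with deterministic $A$ and $\kappa$. Then $\lambda(\RR)$ is almost surely constant. If it is nonpositive, there is no entire solution. If it is positive, then $\lambda(I_0)\ge\lambda_0$ with positive probability for some $\ell,\lambda_0>0$. By the ergodic theorem, $Z$ then has positive lower density on both half lines, almost surely. So the semi-wave exists and is unique, and the bound in Theorem \ref{main}(2) decays exponentially in $x$.

(b) Let $r=r(t,u)$ satisfy (F2). By uniqueness $c$ depends only on $t$. By \eqref{conv}, $h(t)-\int_0^tc$ converges exponentially to a constant. For our class of nonlinearities, this gives the convergence of the free boundary obtained in \cite{DM}, with a rate and without periodicity.

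(c) The barriers in Lemma \ref{apriori} are local, and Proposition \ref{key} involves only the region $x\ge y$. So Theorem \ref{main}(2) also applies to the right front of any spreading solution of the problem with two free boundaries, with $y=h(t_1)$ for a large $t_1$. The same is true of the estimates for $h$ and $h'$ in \eqref{conv} and in Theorem \ref{space}(3).
\end{remark}

We end with the average speed.

\begin{corollary}\label{speed}
Assume {\rm(F2)}. In each of the following cases there is $c^*>0$ such that $h(t)/t\to c^*$ for every solution.
\begin{enumerate}
\item $r=r(x,u)$ is almost periodic in $x$. Here $1/c^*=\lim_{R\to\infty}R^{-1}\int_0^Rd\tau/c(\tau)$.
\item $r$ is periodic in both $x$ and $t$. Here $V(x_0+\xi;x_0,t_0)$ and $c(x_0,t_0)$ are periodic in $x_0$ and $t_0$, and $H(t)-c^*t$ is bounded on $\RR$ for every semi-wave.
\end{enumerate}
\end{corollary}

\begin{proof}
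(1) We have $(H^{-1})'=1/c$, which is almost periodic and so has a mean value. Now apply Theorem \ref{space}(3).

(2) Let $X$ and $P$ be the periods in $x$ and $t$. The periodicity of $V$ and $c$ follows from uniqueness. Let $F(x)=H(P)$, where $(U,H)$ is the semi-wave with $H(0)=x$. By Theorem \ref{main}(1), $F$ is an increasing bijection of $\RR$ with $F(x+X)=F(x)+X$, and $H(nP)=F^n(x)$. Poincar\'e's rotation number $\rho$ satisfies $|F^n(x)-x-n\rho|\le X$ for all $n\in\mathbb Z$. So $H(t)-c^*t$ is bounded, where $c^*=\rho/P\ge\sigma$.

Given any solution, translate it by $jP$ in time and by a multiple of $X$ nearest to $h(jP)$ in space. By \eqref{lower}, every subsequential limit as $j\to\infty$ is a semi-wave. Hence
\[
\limsup_{j\to\infty}|h((j+n)P)-h(jP)-n\rho|\le X\qquad\text{for each }n\ge1,
\]
which gives $h(t)/t\to c^*$.
\end{proof}

In case (2) the existence of the spreading speed is due to \cite{DDL}. The corollary supplies the semi-waves that travel at this speed.

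\end{document}
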